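# Agler's decomposition from two orthogonal quadrants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Agler's decomposition theorem for Schur functions on the bidisk. It rests on the fact that a holomorphic function and its conjugate have no Fourier coefficients in the two open mixed quadrants. The only tools are Parseval's identity, geometric series and orthogonal projection. The proof treats all Schur functions at once and gives a formula for the kernels. It also covers operator-valued functions and the known two-term decompositions on the polydisk.

## 1. Introduction

A kernel $K(z,w)$ is *positive* if every finite matrix $\big(K(z^i,z^j)\big)$ is positive semidefinite. It is *holomorphic* if it is holomorphic in $z$ and conjugate-holomorphic in $w$. The following theorem is due to Agler [1], and it is the main theorem proved in Bickel's paper [4].

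**Theorem 1.** *Let $\phi:\mathbb D^2\to\overline{\mathbb D}$ be holomorphic. There are positive holomorphic kernels $K_1,K_2$ on $\mathbb D^2$ such that*
$$
1-\phi(z)\overline{\phi(w)}=(1-z_1\bar w_1)K_2(z,w)+(1-z_2\bar w_2)K_1(z,w)\qquad(z,w\in\mathbb D^2).
$$

### Previous proofs

The proofs I know of are of three kinds.

1. **Duality.** Agler [1] combines Andô's dilation theorem [2] with a Hahn–Banach separation argument. Lata, Mittal and Paulsen [14], and recently Hartz and Wang [9], give other treatments of the duality step. Andô's theorem is still needed to reach Theorem 1.

2. **Rational functions and approximation.** Kummert [13], Geronimo and Woerdeman [7], and Knese [10] construct decompositions for rational inner functions, using matrix factorization or orthogonal polynomials. The general case follows by approximation. Knese [12] simplifies Kummert's argument and describes the result as "possibly the most elementary and direct" proof. It uses the matrix Fejér–Riesz theorem, two applications of one-variable realization theory, and a passage to the limit.

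3. **Splitting a model space.** Ball, Sadosky and Vinnikov [3] split the scattering subspace of $\phi$ into two shift-invariant parts; see also [8]. Bickel [4] makes this elementary for inner $\phi$, where the space is $H^2\ominus\phi H^2$. She takes the largest subspace invariant under one shift, computes its complement, and proves that the complement is invariant under the other shift. Reproducing kernel theory then gives the inner case. Rudin's theorem on approximation by inner functions [15, Theorem 5.5.1] and normal families give the general case.

The simplest direct proofs I know are the refinements of the third approach by Bickel and Knese. In [5, §2] they shorten the inner case. In [6, §§2–3] they treat general $\phi$ without approximation, using operator ranges and formulas for the projections onto the scattering subspace and an auxiliary subspace.

### What is new

The contribution of this paper is the proof. In the third approach, the main work is to show that a complement taken *inside the model space* is shift-invariant. We never form the model space. We write down one subspace $M$ of an ordinary $L^2$ space that satisfies
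$$
\zeta_1M\subset M\subset\zeta_2M
$$
by definition. The shifts $\zeta_1,\zeta_2$ are unitary on $L^2$, so the invariance of $M^\perp$ under $\zeta_2$ is automatic. Neither $M$ nor $M^\perp$ is a space of holomorphic functions, and neither needs to be: the geometric series identities (5) below replace the theory of multipliers on reproducing kernel spaces.

This removes both the invariance lemma and the approximation step from [4]. No dilation, separation, factorization or compactness theorem takes their place.

Several ingredients are borrowed. The vectors $e,g$ below come from the Sz.-Nagy–Foias functional model [16], and the $k_w$ are the usual de Branges–Rovnyak kernel vectors in that model. Mixed quadrants and wandering subspaces appear in [3, 4, 5, 6]. Section 4 shows that our construction gives the canonical decomposition found there.

Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 are supplements.

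## 2. Proof of Theorem 1

**Notation.** Let $\zeta=(\zeta_1,\zeta_2)$ be the variable on $\mathbb T^2$, with normalized Lebesgue measure. We also write $\zeta_j$ for the unitary operator of multiplication by $\zeta_j$. Inner products are linear in the first argument.

If $f=\sum c_\alpha z^\alpha$ is bounded and holomorphic on $\mathbb D^2$, Parseval's identity shows that $f(r\zeta)\to\sum c_\alpha\zeta^\alpha$ in $L^2(\mathbb T^2)$ as $r\uparrow1$. The limit, again written $f$, obeys the same bound almost everywhere. Comparing coefficients gives Cauchy's formula:
$$
\langle f,s_w\rangle=f(w),\qquad\text{where}\quad s_w(\zeta)=\frac1{(1-\bar w_1\zeta_1)(1-\bar w_2\zeta_2)},\quad w\in\mathbb D^2. \tag{1}
$$

**Step 1: a Gram kernel.** In $L^2(\mathbb T^2;\mathbb C^2)$ put
$$
e=(1,0),\qquad g=\big(\phi,\sqrt{1-|\phi|^2}\,\big),\qquad v_w=e-\overline{\phi(w)}\,g,\qquad k_w=s_wv_w .
$$
For scalar functions $a,b\in L^2(\mathbb T^2)$,
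$$
\langle ae,be\rangle=\langle ag,bg\rangle=\langle a,b\rangle,\qquad \langle ag,be\rangle=\langle\phi a,b\rangle. \tag{2}
$$
Expanding with (2) and then applying (1), we get
$$
\begin{aligned}
\langle k_w,k_z\rangle
&=\big(1+\phi(z)\overline{\phi(w)}\big)\langle s_w,s_z\rangle-\overline{\phi(w)}\langle\phi s_w,s_z\rangle-\phi(z)\langle s_w,\phi s_z\rangle\\
&=\frac{1-\phi(z)\overline{\phi(w)}}{(1-z_1\bar w_1)(1-z_2\bar w_2)}.
\end{aligned}\tag{3}
$$

**Step 2: two orthogonal quadrants.** With $m,n$ ranging over the integers, let
$$
\begin{aligned}
M&=\overline{\operatorname{span}}\,\{\zeta_1^m\zeta_2^ne,\ \zeta_1^m\zeta_2^ng:\ m\ge0>n\},\\
N&=\overline{\operatorname{span}}\,\{\zeta_1^m\zeta_2^ne,\ \zeta_1^m\zeta_2^ng:\ n\ge0>m\}.
\end{aligned}
$$
By (2), the inner product of a generator of $M$ with a generator of $N$ has the form $\int\zeta_1^{p}\zeta_2^{-q}u$, where $p,q\ge1$ and $u\in\{1,\phi,\bar\phi\}$. This integral vanishes, because the Fourier series of $u$ has no term whose exponents have opposite signs. Hence $M\perp N$.

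Put $M_1=M$ and $M_2=M^\perp$, and let $P_j$ be the orthogonal projection onto $M_j$. From the definition, $\zeta_1M\subset M\subset\zeta_2M$. Taking orthogonal complements in the second inclusion, we obtain
$$
\zeta_jM_j\subset M_j\qquad(j=1,2). \tag{4}
$$
Expansion in geometric series shows that
$$
(\bar\zeta_1-\bar w_1)k_w=\frac{\bar\zeta_1v_w}{1-\bar w_2\zeta_2}\in N,
\qquad
(\bar\zeta_2-\bar w_2)k_w=\frac{\bar\zeta_2v_w}{1-\bar w_1\zeta_1}\in M. \tag{5}
$$
Since $P_1$ annihilates $N$ and $P_2$ annihilates $M$,
$$
P_j\bar\zeta_jk_w=\bar w_jP_jk_w\qquad(j=1,2). \tag{6}
$$

**Step 3: the kernels.** The operator $\zeta_jP_j\bar\zeta_j$ is the orthogonal projection onto $\zeta_jM_j$. So by (4), $Q_j=P_j-\zeta_jP_j\bar\zeta_j$ is an orthogonal projection. Define
$$
K_j(z,w)=\langle Q_jk_w,k_z\rangle=\langle Q_jk_w,Q_jk_z\rangle .
$$
This is a Gram kernel, so it is positive. It is holomorphic because $w\mapsto k_w$ is conjugate-holomorphic. By (6),
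$$
K_j(z,w)=\langle P_jk_w,k_z\rangle-\langle P_j\bar\zeta_jk_w,P_j\bar\zeta_jk_z\rangle=(1-z_j\bar w_j)\langle P_jk_w,k_z\rangle .
$$
Finally, $P_1+P_2=I$, so (3) gives
$$
\begin{aligned}
(1-z_1\bar w_1)K_2(z,w)+(1-z_2\bar w_2)K_1(z,w)
&=(1-z_1\bar w_1)(1-z_2\bar w_2)\langle k_w,k_z\rangle\\
&=1-\phi(z)\overline{\phi(w)}.\qquad\blacksquare
\end{aligned}
$$

## 3. Operator values and more variables

The same three steps prove a more general statement. An operator-valued kernel is called positive if its finite block matrices are positive operators.

**Theorem 2.** *Let $\mathcal U,\mathcal Y$ be Hilbert spaces, and let $\Phi:\mathbb D^d\to\mathcal B(\mathcal U,\mathcal Y)$ be holomorphic with $\|\Phi(z)\|\le1$. Partition $\{1,\dots,d\}$ into nonempty sets $J_1,J_2$. There are positive holomorphic $\mathcal B(\mathcal Y)$-valued kernels $L_1,L_2$ such that*
$$
\frac{I-\Phi(z)\Phi(w)^*}{\prod_{j=1}^d(1-z_j\bar w_j)}=L_1(z,w)+L_2(z,w),
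$$
*and $(1-z_j\bar w_j)L_i(z,w)$ is positive whenever $j\in J_i$.*

For $d=2$ this is the operator-valued form of Agler's theorem. For general $d$ it implies the two-term decomposition of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [8]. For scalar functions and arbitrary partitions it is due to Knese [11], whose proof uses Bernstein–Szegő measures and Rudin's approximation theorem.

*Proof.* **Step 1.** Write $L^2(\mathcal U)=L^2(\mathbb T^d)\otimes\mathcal U$ and $s_w=\prod_j(1-\bar w_j\zeta_j)^{-1}$. Multiplication by $\Phi(r\zeta)$ is a contraction from $L^2(\mathcal U)$ to $L^2(\mathcal Y)$. As $r\uparrow1$, these contractions converge on each vector $\zeta^\alpha u$ with $\alpha\in\mathbb Z^d$ and $u\in\mathcal U$, by Parseval's identity. They therefore converge strongly to a contraction $T$.

The operator $T$ commutes with the unitaries $\zeta_j$. Hence so do the isometries
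$$
Ea=(a,0),\qquad Gb=\big(Tb,\,(I-T^*T)^{1/2}b\big),
$$
which map $L^2(\mathcal Y)$ and $L^2(\mathcal U)$, respectively, into $\mathcal H=L^2(\mathcal Y)\oplus L^2(\mathcal U)$. Note that $E^*G=T$. Define $k_w:\mathcal Y\to\mathcal H$ by
$$
k_wy=s_w\big(Ey-G\Phi(w)^*y\big),
$$
where vectors are regarded as constant functions. This depends conjugate-holomorphically on $w$. Cauchy's formula gives $\langle T(s_wu),s_zy\rangle=s_w(z)\langle\Phi(z)u,y\rangle$. The expansion in (3) now yields
$$
k_z^*k_w=s_w(z)\big(I-\Phi(z)\Phi(w)^*\big).
$$

**Step 2.** Let $V=E\mathcal Y+G\mathcal U$. The maps $E,G$ are isometries, and $E^*Gu=Tu$ has only nonnegative frequencies for $u\in\mathcal U$. Thus $\zeta^\alpha V\perp\zeta^\beta V$ whenever $\alpha-\beta$ has both a positive and a negative entry.

Let $A_i$ be the set of $\alpha\in\mathbb Z^d$ that have a negative entry but satisfy $\alpha_j\ge0$ for all $j\in J_i$. Put
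$$
M=\overline{\operatorname{span}}\bigcup_{\alpha\in A_1}\zeta^\alpha V,\qquad
N=\overline{\operatorname{span}}\bigcup_{\beta\in A_2}\zeta^\beta V .
$$
If $\alpha\in A_1$ and $\beta\in A_2$, then $\alpha-\beta$ has a positive entry in $J_1$ and a negative entry in $J_2$. So $M\perp N$.

Let $M_1=M$ and $M_2=M^\perp$, with projections $P_1,P_2$. We have $\zeta_jM\subset M$ for $j\in J_1$ and $M\subset\zeta_jM$ for $j\in J_2$. Hence $\zeta_jM_i\subset M_i$ for $j\in J_i$.

The vector $(\bar\zeta_j-\bar w_j)k_wy$ is a norm-convergent sum of vectors in spaces $\zeta^\alpha V$, where $\alpha_j=-1$ and all other entries of $\alpha$ are nonnegative. It lies in $N$ if $j\in J_1$ and in $M$ if $j\in J_2$. Therefore $P_i\bar\zeta_jk_w=\bar w_jP_ik_w$ for $j\in J_i$.

**Step 3.** The kernels $L_i(z,w)=k_z^*P_ik_w$ are positive and holomorphic, and their sum is $k_z^*k_w$. For $j\in J_i$,
$$
(1-z_j\bar w_j)L_i(z,w)=k_z^*\big(P_i-\zeta_jP_i\bar\zeta_j\big)k_w .
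$$
The middle factor is the orthogonal projection onto $M_i\ominus\zeta_jM_i$, so this kernel is positive. $\blacksquare$

## 4. Relation to the canonical decomposition

The earlier geometric proofs produce specific kernels, and the proof in Section 2 produces the same ones. To see this, return to the notation of that section. Write $L^2=L^2(\mathbb T^2)$, let $H^2$ be its Hardy subspace, and let $L^2_{+-}$ be the closed span of the monomials $\zeta_1^m\zeta_2^n$ with $m\ge0>n$. In these coordinates, the scattering subspace of [3, 6] and its canonical summands are
$$
\mathcal K=\overline{L^2e+L^2g}\ \ominus\ \big((L^2\ominus H^2)e\oplus H^2g\big),
$$
$$
S_1^{\min}=\overline{P_{\mathcal K}(L^2_{+-}g)},\qquad S_2^{\max}=\mathcal K\ominus S_1^{\min}.
$$

If $h\in L^2_{+-}$, then $hg\perp H^2g$ and $\phi h\in L^2_{+-}\oplus H^2$. Hence $hg-P_{\mathcal K}(hg)\in L^2_{+-}e$, and it follows that
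$$
M=L^2_{+-}e\oplus S_1^{\min}.
$$
The first component of $k_w$ lies in $H^2$. Also, (1) and (2) give $\langle fg,k_w\rangle=0$ for every polynomial $f$. Thus $k_w\in\mathcal K$, and $P_1k_w$ and $P_2k_w$ are its projections onto $S_1^{\min}$ and $S_2^{\max}$.

In particular, if $\phi$ is inner, then $\mathcal K$ is a copy of $H^2\ominus\phi H^2$ with reproducing kernel $k_w$. In that case $(K_1,K_2)$ is exactly Bickel's pair $(K_1^{\min},K_2^{\max})$. Exchanging the variables gives her other pair.
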